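\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}

\title[The Ricci tensor of focal submanifolds]{\textbf{Isoparametric foliation, the Codazzi equation and the Ricci tensor of focal submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Yan showed that the focal submanifolds of the known isoparametric hypersurfaces in spheres with $g=4$ are $\mathcal A$-manifolds, and determined the Ricci parallel ones. This note gives short proofs of both theorems, with no exceptional case. The first follows by differentiating $A_\xi^3=A_\xi$ once. The second comes from a sum-of-squares identity, by which a parallel Ricci tensor forces a parallel second fundamental form.
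\end{abstract}

\section{\textbf{Introduction}}

Between the Riemannian manifolds with parallel Ricci tensor $\rho$ and those with constant scalar curvature, A.~Gray (\cite{Gra}) singled out two classes:
\begin{align*}
\mathcal A&:\quad \nabla_i\rho_{jk}+\nabla_j\rho_{ki}+\nabla_k\rho_{ij}=0,\\
\mathcal B&:\quad \nabla_i\rho_{jk}=\nabla_j\rho_{ik}.
\end{align*}
A manifold belongs to both exactly when it is Ricci parallel. Tang and Yan (\cite{TY}) located the focal submanifolds of isoparametric foliations with respect to these classes. Their proof treats the families of the classification one at a time, by matrix calculations and algebraic topology. The aim of this note is to replace that analysis with a local argument which applies to all families at once.

We first recall the setting. A hypersurface of the unit sphere is isoparametric if its principal curvatures are constant. Suppose that there are $g=4$ distinct ones, with multiplicities $m_1,m_2,m_1,m_2$. The family of parallel hypersurfaces then has two connected focal submanifolds $M_1$ and $M_2$. Let $M$ be one of them, and put
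$$(p,q)=(m_1,m_2)\ \text{ if } M=M_1,\qquad (p,q)=(m_2,m_1)\ \text{ if } M=M_2.$$
Then $M$ has dimension $n=p+2q$ and codimension $p+1$ in the sphere. We rely on the following fact of M\"unzner (\cite{Mun}, see also \cite{CR}):
\begin{itemize}
\item[$(*)$] \emph{For every unit normal vector $\xi$ of $M$, the shape operator $A_\xi$ has eigenvalues $1,-1,0$, with multiplicities $q,q,p$.}
\end{itemize}

Most examples are of OT-FKM type (\cite{OT}, \cite{FKM}). One takes symmetric matrices $P_0,\dots,P_m$ on $\mathbb R^{2l}$ with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}\Id$, and the level sets in $S^{2l-1}$ of
$$F(x)=|x|^4-2\sum_{\alpha=0}^m\langle P_\alpha x,x\rangle^2 .$$
Here $M_1$ and $M_2$ are the levels $1$ and $-1$, and $(m_1,m_2)=(m,l-m-1)$, both entries being positive. The integer $l$ is a multiple of $\delta(m)$, where $\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$. By the classification completed in \cite{Chi}, the only other families with $g=4$ are two homogeneous ones, with multiplicities $(2,2)$ and $(4,5)$. Our proofs do not use this classification.

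The following are the two main theorems of \cite{TY}. The case $(m_1,m_2)=(7,8)$, which was left aside there, is included. For Theorem \ref{thmA}, that exception was first removed by Li and Yan (\cite{LY}).

\begin{thm}\label{thmA}
Both focal submanifolds of any isoparametric hypersurface in a sphere with $g=4$ are $\mathcal A$-manifolds.
\end{thm}

In particular, a focal submanifold belongs to $\mathcal B$ only if it is Ricci parallel.

\begin{thm}\label{thmP}
The Ricci parallel focal submanifolds with $g=4$ are as follows.
\begin{itemize}
\item[(i)] In the OT-FKM type, $M_2$ is Ricci parallel exactly when $m_1=1$. The submanifold $M_1$ is Ricci parallel exactly when $(m_1,m_2)$ is $(2,1)$ or $(6,1)$, or when $(m_1,m_2)=(4,3)$ and $P_0P_1P_2P_3P_4=\pm\Id$. (The last is the homogeneous $(4,3)$ family, in which $M_1\cong Sp(2)$.)
\item[(ii)] In the $(2,2)$ family, $\widetilde G_2(\mathbb R^5)$ is Ricci parallel and $\mathbb CP^3$ is not.
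\item[(iii)] For multiplicities $(4,5)$ or $(7,8)$, neither focal submanifold is Ricci parallel.
\end{itemize}
\end{thm}

We deduce Theorem \ref{thmP} from a criterion which depends only on $(*)$. Write $h$ for the second fundamental form of $M$ in the sphere. For an orthonormal normal basis $\xi_0,\dots,\xi_p$, put $A_\alpha=A_{\xi_\alpha}$ and $S=\sum_\alpha A_\alpha^2$. As $M$ is minimal by $(*)$, the Gauss equation gives
\begin{equation}\label{ric}
\rho(X,Y)=(n-1)\langle X,Y\rangle-\langle SX,Y\rangle .
\end{equation}

\begin{thm}\label{thmC}
Let $M$ be a focal submanifold with $g=4$.
\begin{itemize}
\item[(a)] $M$ is Ricci parallel if and only if $\nabla h=0$.
\item[(b)] If $M$ is Ricci parallel, then $S$ is invertible, and either $q=1$, or $p=2q-2$ and $S=q\,\Id$.
\item[(c)] If $q=1$ and $p\geq2$, then $M$ is Ricci parallel.
\end{itemize}
\end{thm}

\begin{rem}
The algebraic identities (\ref{AT}), (\ref{OT}) and (\ref{pol}) below go back to Ozeki and Takeuchi (\cite{OT}), who work with the expansion of the Cartan--M\"unzner polynomial. I have not been able to consult the text of \cite{LY}, and Section 2 may overlap with it.

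Simons' formula was applied to focal submanifolds by Li and Zhang (\cite{LZ}), and Lemma \ref{lemS} is essentially a computation of Ge, Tang and Yan (\cite{GTY}). Li and Zhang also found that the Ricci parallel examples of \cite{TY} all satisfy $\nabla h=0$, by going through the list. So statement (a) was known as a consequence of Theorem \ref{thmP}. The new step here is its direct proof by the identity (\ref{sos}). This reverses the order of deduction, and makes the topology and the long case analysis of \cite{TY} unnecessary. The few explicit checks which remain, in Sections 4 and 5, are of the kind used for the Einstein condition in \cite{QTY}.
\end{rem}

The motivation of \cite{TY} was Problem 16.56(i) of Besse (\cite{Bes}). It asks for $\mathcal A$-manifolds which are not Ricci parallel, not locally homogeneous and not locally products. For completeness, the last section gives short proofs of the two further facts which this application needs. They correspond to Propositions 1.1 and 1.2 of \cite{TY}, and play no part in the theorems above.

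\begin{prop}\label{prod}
If $q\geq 2$, then no open subset of $M$ is a Riemannian product.
\end{prop}

\begin{prop}\label{hom}
The $M_1$ of OT-FKM type with $(m_1,m_2)=(3,4k)$ is not locally homogeneous.
\end{prop}

\section{\textbf{$\mathcal A$-manifolds}}

For a normal vector $\xi$, set $T_\xi(X,Y,Z)=\langle(\nabla_Xh)(Y,Z),\xi\rangle$, and abbreviate $T_\alpha=T_{\xi_\alpha}$. By the Codazzi equation, $T_\xi$ is totally symmetric. For an endomorphism $B$ and a trilinear form $T$, write
$$(B\cdot T)(X,Y,Z)=T(BX,Y,Z)+T(X,BY,Z)+T(X,Y,BZ).$$

\begin{lem}\label{lemT}
For a unit normal $\xi$, the form $T_\xi$ vanishes whenever two of its arguments lie in the same eigenspace of $A_\xi$. Consequently
\begin{equation}\label{AT}
A_\xi\cdot T_\xi=0 .
\end{equation}
\end{lem}

\begin{proof}
Extend $\xi$ to a parallel normal field along a curve with initial velocity $X$. By $(*)$, $A=A_\xi$ satisfies $A^3=A$ along the curve, so that $A'A^2+AA'A+A^2A'=A'$. For $Y,Z$ in the $\lambda$-eigenspace this reads $(3\lambda^2-1)T_\xi(X,Y,Z)=0$, and $3\lambda^2\neq1$. The first claim follows by symmetry.

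On eigenvectors with eigenvalues $\lambda,\mu,\nu$, the form $A_\xi\cdot T_\xi$ equals $(\lambda+\mu+\nu)T_\xi$. Either two of the eigenvalues agree and $T_\xi$ vanishes, or they are $1,-1,0$ and their sum vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Differentiate (\ref{ric}) in a parallel normal frame and use (\ref{AT}):
\begin{equation}\label{dric}
(\nabla_X\rho)(Y,Z)=-\sum_\alpha\big(T_\alpha(X,A_\alpha Y,Z)+T_\alpha(X,Y,A_\alpha Z)\big)=\sum_\alpha T_\alpha(A_\alpha X,Y,Z).
\end{equation}
The cyclic sum of the right-hand side is $\sum_\alpha A_\alpha\cdot T_\alpha=0$.
\end{proof}

\section{\textbf{A criterion for Ricci parallelism}}

This section proves Theorem \ref{thmC}. For orthonormal normal vectors $\xi,\eta$ at a point, write
$$A=A_\xi,\qquad B=A_\eta,\qquad T=T_\xi,\qquad U=T_\eta,$$
and let $E_+,E_-,E_0$ be the eigenspaces of $A$. By $(*)$ we have $(A+tB)^3=(1+t^2)(A+tB)$, and hence
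\begin{equation}\label{OT}
A^2B+ABA+BA^2=B,\qquad AB^2+BAB+B^2A=A.
\end{equation}
As in Lemma \ref{lemT}, the first equation shows that $\langle BY,Z\rangle=0$ when $Y,Z$ lie in the same eigenspace of $A$. In other words, $B$ has no diagonal blocks. Polarizing (\ref{AT}) in $\xi$ gives
\begin{equation}\label{pol}
A\cdot U+B\cdot T=0 .
\end{equation}

\subsection{Proof of (a)}
If $\nabla h=0$, then $\nabla\rho=0$ by (\ref{dric}). For the converse, take orthonormal bases $\{e_i\}$ of $E_+$, $\{e_j\}$ of $E_-$ and $\{e_k\}$ of $E_0$. An index, primed or not, always runs over the range belonging to its letter. By Lemma \ref{lemT}, the $T_{ijk}$ and their permutations are the only components of $T$ which can be nonzero.

Evaluating (\ref{pol}) on $(e_j,e_{j'},e_k)$ and on $(e_j,e_k,e_{k'})$ therefore yields
$$2U_{jj'k}=\sum_i(B_{ij}T_{ij'k}+B_{ij'}T_{ijk}),\qquad
U_{jkk'}=\sum_i(B_{ik}T_{ijk'}+B_{ik'}T_{ijk}).$$
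Now $Be_i=\sum_{j'}B_{ij'}e_{j'}+\sum_{k'}B_{ik'}e_{k'}$ and $U$ is symmetric, so
\begin{align*}
\sum_{i,j,k}U(Be_i,e_j,e_k)\,T_{ijk}
&=\sum_{j,j',k}U_{jj'k}\sum_iB_{ij'}T_{ijk}+\sum_{j,k,k'}U_{jkk'}\sum_iB_{ik'}T_{ijk}\\
&=\sum_{j,j',k}U_{jj'k}^2+\frac12\sum_{j,k,k'}U_{jkk'}^2 .
\end{align*}
Choose $\xi_0=\xi$ in (\ref{dric}). The term $\alpha=0$ of $(\nabla_i\rho)_{jk}$ is $T_{ijk}$, and the formula just obtained applies to each $\eta=\xi_\alpha$ with $\alpha\geq1$. Thus
\begin{equation}\label{sos}
\sum_{i,j,k}(\nabla_i\rho)_{jk}\,T_{ijk}
=\sum_{i,j,k}T_{ijk}^2+\sum_{\alpha=1}^p\Big(\sum_{j,j',k}(T_\alpha)_{jj'k}^2+\frac12\sum_{j,k,k'}(T_\alpha)_{jkk'}^2\Big).
\end{equation}
So $\nabla\rho=0$ forces $T_\xi=0$. Since $\xi$ is arbitrary, $\nabla h=0$. \hfill$\Box$

\subsection{Proof of (b)}

\begin{lem}[cf.\ \cite{LZ}, \cite{GTY}]\label{lemS}
$\nabla h=0$ if and only if $A_\xi A_\eta A_\xi=0$ for all orthonormal normal vectors $\xi,\eta$.
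\end{lem}

\begin{proof}
Simons' formula for a minimal submanifold of the unit sphere (\cite{Sim}, \cite{CdK}) is
$$\tfrac12\Delta|h|^2=|\nabla h|^2+n|h|^2-\sum_{\alpha,\beta}(\tr A_\alpha A_\beta)^2-\sum_{\alpha,\beta}\big|[A_\alpha,A_\beta]\big|^2 .$$
By $(*)$, $\tr A_\alpha A_\beta=2q\,\delta_{\alpha\beta}$ and $|h|^2=2q(p+1)$. Passing from $B$ to $[A,B]$ multiplies the entries between $E_+$ and $E_-$ by $\pm2$, and the other off-diagonal blocks by $\pm1$. Hence $|[A,B]|^2=2q+3|ABA|^2$. The constants cancel, and we are left with
$$|\nabla h|^2=3\sum_{\alpha\neq\beta}|A_\alpha A_\beta A_\alpha|^2. \qedhere$$
\end{proof}

Let $M$ be Ricci parallel. By (a), Lemma \ref{lemS} and (\ref{OT}), the operator $A_\alpha^2A_\beta+A_\beta A_\alpha^2$ equals $A_\beta$ for $\alpha\ne\beta$. It equals $2A_\beta$ for $\alpha=\beta$. Summing over $\alpha$, we get
\begin{equation}\label{SA}
SA_\beta+A_\beta S=(p+2)A_\beta .
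\end{equation}
If $S=\frac{p+2}2\Id$, then $\tr S=2q(p+1)$ gives $p+2=2q$, so $S=q\,\Id$.

Otherwise $S$ has an eigenvalue $s$ different from $s'=p+2-s$. Put $V=\ker(S-s\,\Id)$ and $V'=\ker(S-s'\,\Id)$. By (\ref{SA}), every shape operator maps $V$ into $V'$ and $V'$ into $V$. In particular $V'\neq0$ unless $h(V,\cdot)=0$, and $h(V,V)=h(V',V')=0$.

Since $S$ is parallel, the curvature operators preserve $V$. For unit vectors $X\in V$ and $Y\perp V$, the plane $X\wedge Y$ therefore has curvature zero, and the Gauss equation gives $|h(X,Y)|=1$. On the other hand, $h(X,Y)=0$ if $Y\perp V'$. Hence $V^\perp=V'$, and $V'\ne0$ because $h\neq0$. For an orthonormal tangent basis $\{e_r\}$ adapted to $V\oplus V'$, we obtain
$$s=\langle SX,X\rangle=\sum_r|h(X,e_r)|^2=\dim V',$$
and likewise $s'=\dim V$. Thus $S$ is invertible and $p+2=s+s'=n$, that is, $q=1$. \hfill$\Box$

\subsection{Proof of (c)}
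Let the unit vectors $e_\pm$ span $E_\pm$, and write $Be_+=ae_-+b$ and $Be_-=ae_++c$ with $b,c\in E_0$. For $z\in E_0$, the second equation of (\ref{OT}) gives
$$0=\langle ABz,Bz\rangle=\langle b,z\rangle^2-\langle c,z\rangle^2,$$
so $c=\pm b$. Then $0=\tr B^3=\pm6a|b|^2$ and $2=\tr B^2=2a^2+4|b|^2$, whence $a\in\{0,1,-1\}$. But $a$ is a linear function of $\eta$, and $\eta$ ranges over a sphere $S^{p-1}$, which is connected. So $a=0$, which means $ABA=0$. Lemma \ref{lemS} and (a) finish the proof. \hfill$\Box$

\section{\textbf{Ricci parallelism of the homogeneous cases}}

None of the pairs $(p,q)=(4,5),(5,4),(7,8),(8,7)$ satisfies $q=1$ or $p=2q-2$. Hence Theorem \ref{thmP}(iii) follows from Theorem \ref{thmC}(b).

The $(2,2)$ family consists of the adjoint orbits of $SO(5)$ in the unit sphere of $\mathfrak{so}(5)=\Lambda^2\mathbb R^5$. One focal submanifold is the orbit $\widetilde G_2(\mathbb R^5)$ of $e_1\wedge e_2$. It is isotropy irreducible, and therefore Einstein.

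The other is the orbit $SO(5)/U(2)\cong\mathbb CP^3$ of $z=(e_1\wedge e_2+e_3\wedge e_4)/\sqrt2\in\Lambda^2_+\mathbb R^4$. The centralizer of $z$ is $\mathbb Rz\oplus\Lambda^2_-\mathbb R^4$, so the normal space at $z$ in the sphere is $\Lambda^2_-\mathbb R^4$. Take $w\in\Lambda^2_+\mathbb R^4$ with $X=[w,z]\neq0$. The group $\exp(tw)$ moves $z$ with velocity $X$ and fixes every normal vector $\xi$ at $z$, so $A_\xi X=0$. Thus $SX=0$, and this orbit is not Ricci parallel by Theorem \ref{thmC}(b). This proves Theorem \ref{thmP}(ii).

\section{\textbf{Ricci parallelism of OT-FKM type}}

\subsection{$M_2$ of OT-FKM type}
Here $q=m$. If $m=1$, we may take $P_0(u,v)=(u,-v)$ and $P_1(u,v)=(v,u)$. Then $M_2=\{(u\cos\theta,u\sin\theta):u\in S^{l-1}\}$ is locally isometric to $S^1\times S^{l-1}$, and so is Ricci parallel.

Let $m\geq2$. The unit sphere of $E=\ker(P_0-\Id)$ lies in $M_2$. Pick a point $x$ of this sphere and a unit normal $\eta$ of $M_2$ at $x$. Then $\eta\perp E$, that is, $P_0\eta=-\eta$. The rotations $\exp(tP_1P_0)$ preserve $F$, and they move $x$ with velocity $X=P_1x$ and $\eta$ with velocity $-P_1\eta$. The vector $P_1\eta$ lies in $E$ and is orthogonal to $x$, so it is tangent to $M_2$. Hence $A_\eta X=P_1\eta$ is a unit vector for every $\eta$, and $\langle SX,X\rangle=p+1$.

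If $M_2$ were Ricci parallel, Theorem \ref{thmC}(b) would give both $p+1=q$ and $p=2q-2$. This is impossible for $q\geq2$.

\subsection{$M_1$ of OT-FKM type}
Here $(p,q)=(m,l-m-1)$, and $M_1$ is cut out of the sphere by the equations $\langle P_\alpha x,x\rangle=0$. The vectors $P_\alpha x$ form an orthonormal normal basis, and $A_\alpha X$ is the tangential part of $-P_\alpha X$. Therefore
\begin{equation}\label{SM1}
\langle SX,X\rangle=(m+1)|X|^2-2\sum_{\alpha<\beta}\langle X,P_\alpha P_\beta x\rangle^2 .
\end{equation}
A product of two or three distinct $P_\alpha$ is skew-symmetric. So the $P_\alpha P_\beta x$ with $\alpha<\beta$ are unit tangent vectors, and two of them are orthogonal if they share exactly one index.

By Theorem \ref{thmC}(b), Ricci parallelism requires $l=m+2$ or $2l=3m+4$. Recall that $\delta(m)$ divides $l$, and note that $2\delta(m)>3m+4$ for $m\geq9$. The first equation thus leaves $m=1,2,6$, and the second leaves $(m,l)=(4,8)$.

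\medskip\noindent
\textbf{(1) $(m_1,m_2)=(1,1),(2,1),(6,1)$.} For $m=1$, (\ref{SM1}) gives $\langle SX,X\rangle=0$ at $X=P_0P_1x$, so $M_1$ is not Ricci parallel. For $m=2,6$ it is Ricci parallel by Theorem \ref{thmC}(c).

\medskip\noindent
\textbf{(2) $(m_1,m_2)=(4,3)$.} By Theorem \ref{thmC}(b), the question is whether $S=3\,\Id$. The product $\Omega=P_0P_1P_2P_3P_4$ is a symmetric involution which commutes with every $P_\alpha$.

If $\Omega=\pm\Id$, a product of four distinct $P_\alpha$ is the fifth one up to sign. So the ten vectors $P_\alpha P_\beta x$ are orthonormal. As $\dim M_1=10$, (\ref{SM1}) gives $S=3\,\Id$, and $M_1$ is Einstein.

If $\Omega\neq\pm\Id$, both eigenspaces $W_\pm$ of $\Omega$ are nonzero. The symmetric involution $Q=P_0P_1P_2P_3$ anticommutes with $P_0$, so it fixes a unit vector $x_\pm$ in each $W_\pm$. Put $x=(x_++x_-)/\sqrt2$. From $Qx=x$ we get $\langle P_\alpha x,x\rangle=0$ for $\alpha\leq3$. From $P_4x_\pm=\Omega x_\pm=\pm x_\pm$ we get $\langle P_4x,x\rangle=0$. Thus $x\in M_1$. At this point $P_2P_3x=-P_0P_1x$, and (\ref{SM1}) gives $\langle SX,X\rangle\leq1$ for $X=P_0P_1x$. So $M_1$ is not Ricci parallel.

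\medskip
This establishes (i), and with it Theorem \ref{thmP}. \hfill$\Box$

\section{\textbf{Examples to the problem of Besse}}

\begin{proof}[Proof of Proposition \ref{prod}]
By $(*)$, $|h(X,X)|\leq1$ for unit $X$, so all sectional curvatures are at most $2$. If $X$ is a unit vector in the $1$-eigenspace $E_+(\xi)$ of $A_\xi$, then $h(X,X)=\xi$. Hence $h=\langle\cdot,\cdot\rangle\,\xi$ on $E_+(\xi)$, and every plane in $E_+(\xi)$ has curvature $2$.

Suppose that a local product structure splits $T_xM$ as $V_1\oplus V_2$. An orthonormal pair $X=X_1+X_2$, $Y=Y_1+Y_2$ spans a plane of curvature at most
$$2|X_1\wedge Y_1|^2+2|X_2\wedge Y_2|^2=2-2|X_1\wedge Y_2+X_2\wedge Y_1|^2 .$$
So a plane of curvature $2$ lies in $V_1$ or in $V_2$. Since $q\geq2$, the same holds for $E_+(\xi)$. The unit normal sphere is connected, so the factor does not depend on $\xi$; call it $V_1$. As $E_-(\xi)=E_+(-\xi)$, every $A_\xi$ vanishes on $V_2$. The mixed planes then have curvature $1$ instead of $0$, a contradiction.
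\end{proof}

\begin{proof}[Proof of Proposition \ref{hom}]
Let $\omega(x)=\langle P_0P_1P_2P_3x,x\rangle$. Two of the six vectors $P_\alpha P_\beta x$ have inner product $\pm\omega$ if their index pairs are disjoint, and are orthogonal otherwise. By (\ref{SM1}),
$$\tr(4\,\Id-S)^2=24(1+\omega^2).$$
The unit eigenvectors of $P_0P_1P_2P_3$ lie in $M_1$, so $\omega$ takes the values $1$ and $-1$ on this connected manifold, and hence also the value $0$. The Ricci eigenvalues are therefore not constant.
\end{proof}

For $m_2\geq2$, the manifold $M_1$ is simply connected, since it is a deformation retract of the complement of $M_2$ (\cite{Mun}), and $M_2$ has codimension at least $3$. Theorems \ref{thmA} and \ref{thmP} and the two propositions thus recover the conclusion of \cite{TY}: the $M_1$ of OT-FKM type with multiplicities $(3,4k)$ are simply connected solutions of Besse's problem.

\begin{thebibliography}{FKM}

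\bibitem[Bes]{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem[CR]{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, New York, 2015.

\bibitem[CdK]{CdK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem[Chi]{Chi} Q. S. Chi, \emph{Isoparametric hypersurfaces with four principal curvatures, IV}, J. Differential Geom. \textbf{115} (2020), 225--301.

\bibitem[FKM]{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem[GTY]{GTY} J. Q. Ge, Z. Z. Tang and W. J. Yan, \emph{Normal scalar curvature inequality on the focal submanifolds of isoparametric hypersurfaces}, arXiv:1610.03912.

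\bibitem[Gra]{Gra} A. Gray, \emph{Einstein-like manifolds which are not Einstein}, Geom. Dedicata \textbf{7} (1978), 259--280.

\bibitem[LY]{LY} Q. C. Li and W. J. Yan, \emph{On Ricci tensor of focal submanifolds of isoparametric hypersurfaces}, Sci. China Math. \textbf{58} (2015), 1723--1736.

\bibitem[LZ]{LZ} Q. C. Li and L. Zhang, \emph{On focal submanifolds of isoparametric hypersurfaces and Simons formula}, arXiv:1501.07043.

\bibitem[Mun]{Mun} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I, II}, Math. Ann. \textbf{251} (1980), 57--71; \textbf{256} (1981), 215--232.

\bibitem[OT]{OT} H. Ozeki and M. Takeuchi, \emph{On some types of isoparametric hypersurfaces in spheres, I}, T\^ohoku Math. J. \textbf{27} (1975), 515--559.

\bibitem[QTY]{QTY} C. Qian, Z. Z. Tang and W. J. Yan, \emph{New examples of Willmore submanifolds in the unit sphere via isoparametric functions, II}, Ann. Global Anal. Geom. \textbf{43} (2013), 47--62.

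\bibitem[Sim]{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem[TY]{TY} Z. Z. Tang and W. J. Yan, \emph{Isoparametric foliation and a problem of Besse on generalizations of Einstein condition}, Adv. Math. \textbf{285} (2015), 1970--2000; arXiv:1307.3807.

\end{thebibliography}

\end{document}
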